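\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Periodicity of the multidimensional $p$-adic continued fractions of Saito, Tamura and Yasutomi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}_p}
\newcommand{\oa}{\overline{\alpha}}

\begin{document}
\maketitle

\begin{abstract}
Saito, Tamura and Yasutomi attached a multidimensional $p$-adic continued fraction algorithm to each suitable generator $z$ of a number field $K\subset\Q_p$. They proved Lagrange's theorem for it in degree two and conjectured it in every degree. We prove the conjecture for all cubic fields, all $p$ and all $z$. In arbitrary degree, we prove that every basis of $K$ has an eventually periodic expansion once $z$ is replaced by $z-r$, where $r$ is any integer within an explicit $p$-adic distance of $z$, depending on the basis. We also prove their second conjecture under a condition on the index of $z$.
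\end{abstract}

\noindent{\it Key words and phrases.} multidimensional $p$-adic continued fractions, Lagrange's theorem, cubic fields

\section{Introduction}
We fix a prime number $p$ and write $\Q_p$, $\Z_p$ and $\ord$ for the $p$-adic numbers, the $p$-adic integers and the $p$-adic valuation. The continued fraction of Schneider \cite{S} is generated by the map
\begin{align*}
\xi\mapsto \frac{p^{\ord(\xi)}}{\xi}-a\qquad(0\ne\xi\in p\Z_p),
\end{align*}
where the digit $a\in\{1,\ldots,p-1\}$ brings the image back into $p\Z_p$. De Weger \cite{W} showed that Lagrange's theorem fails for it. Saito, Tamura and Yasutomi \cite{STY0} found algorithms for which every quadratic element of $\Q_p$ has an eventually periodic expansion. Bekki \cite{B} obtained another $p$-adic version of Lagrange's theorem. See \cite{R} for a survey.

Less is known in higher dimensions. Tamura \cite{T} used Hermite normal forms to construct multidimensional continued fractions converging to powers of certain algebraic numbers. Murru and Terracini \cite{MT1,MT2} introduced a $p$-adic Jacobi--Perron algorithm and showed that its periodic expansions have algebraic limits. Over the real numbers, Karpenkov \cite{K1,K2} proved that his $\sin^2$-algorithm is periodic on cubic vectors.

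Let $K\subset\Q_p$ be a number field of degree $s+1\ge2$. We call $\oa=(\alpha_1,\ldots,\alpha_s)\in K^s$ {\it nondegenerate} if $1,\alpha_1,\ldots,\alpha_s$ is a $\Q$-basis of $K$. Below, ``periodic'' means eventually periodic. In \cite{STY}, Saito, Tamura and Yasutomi defined an algorithm $\Phi_3^{[z]}$ and transformations $H_j$ for every generator $z$ of $K$ satisfying their Condition {\bf H} (the definitions are recalled below). They proposed two conjectures.

\medskip\noindent
{\bf Conjecture 1}. Every nondegenerate $\oa\in K^s$ has a periodic $\Phi_3^{[z]}$ continued fraction expansion.

\medskip\noindent
{\bf Conjecture 2}. If $K$ is cubic, there is a map $\phi:K^2\to\{1,2\}$ such that the algorithm which applies $H_{\phi(\oa)}$ to $\oa$ is periodic for every nondegenerate $\oa$.

\medskip
They proved Conjecture 1 for $s=1$ \cite[Theorem 5.5]{STY}. For $s>1$ they proved periodicity for a special family of vectors with $\alpha_s=z$ \cite[Theorem 6.2]{STY}, and gave numerical evidence. As far as we know, neither conjecture has been proved for any $z$ of degree greater than two.

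In Section 4 we prove Conjecture 1 for $s=2$, with no further hypothesis, and we bound the lengths of the preperiod and the period (Theorem \ref{tcubic}). We also prove Conjecture 2 whenever the index of $z$ is not divisible by $p^{\ord(z)}$ (Theorem \ref{tsecond}). In Section 5, $s$ is arbitrary. We attach an explicit integer $h(\oa)$ to every nondegenerate $\oa$, and prove that the $\Phi_3^{[z-r]}$ expansion of $\oa$ is periodic, with period dividing $s$, for every integer $r$ with $\ord(z-r)>h(\oa)$ (Theorem \ref{tall}). The family treated in \cite{STY} has $h(\oa)=0$. We do not settle Conjecture 1 for a fixed $z$ of degree at least four. Section 6 shows why the cubic argument stops there.

\section{Notation and some lemmas}
Put $R:=\Z_p\cap\Q$. For $\xi=\sum_n d_np^n\in\Q_p$ with $d_n\in\{0,\ldots,p-1\}$ and $b\in\Z$, put
\begin{align*}
\lfloor\xi:b\rfloor_p:=\sum_{n\le b}d_np^n,\qquad
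\langle\xi:b\rangle_p:=\sum_{n>b}d_np^n,\qquad
\lfloor\xi\rfloor_p:=\lfloor\xi:0\rfloor_p.
\end{align*}
From now on $K=\Q(z)$, and $z$ satisfies Condition {\bf H}. This means that $z\in p\Z_p$ and that its minimal polynomial has the form
\begin{align*}
f(x)=x^{s+1}+a_1x^s+\cdots+a_sx+a_{s+1}\in R[x],\quad \ord(a_s)=0,\ \ord(a_{s+1})>0.
\end{align*}
Every $K$ has such a generator \cite[Proposition 2.3]{STY}. Write $f=(x-z)g$ with $g\in\Z_p[x]$. Since $g(0)\equiv a_s \pmod p$, we have
\begin{align}\label{eg}
g(r)\in\Z_p^\times,\qquad \ord f(r)=\ord(z-r)\qquad(r\in p\Z_p).
\end{align}
We put $k:=\ord(z)=\ord(a_{s+1})$. For $b\in\Z$, let
\begin{align*}
t(b):=\ord\langle -z:b\rangle_p
\end{align*}
be the position of the first nonzero digit of $-z$ after position $b$. It is finite because $z$ is irrational. The function $t$ is nondecreasing, $t(b)>b$, and
\begin{align}\label{et}
b'<t(b)\ \Longrightarrow\ t(b')\le t(b).
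\end{align}

Every $\xi\in K$ is the value at $z$ of a unique polynomial $\xi(x)=\sum_{j=0}^sc_j(\xi)x^j\in\Q[x]$. By the degree of $\xi$ we mean here the degree of this polynomial. We define
\begin{align*}
\hat\xi:=\xi-c_0(\xi),\qquad [\xi]:=\hat\xi+\lfloor-\hat\xi\rfloor_p,\qquad
\nu(\xi):=\min_{1\le j\le s}\ord c_j(\xi).
\end{align*}
Thus $[\xi]$ is the unique element of $(\xi+\Q)\cap p\Z_p$ whose constant coefficient $c$ satisfies $\lfloor c\rfloor_p=c$. Clearly
\begin{align}\label{ehat}
\ord(\hat\xi)\ge k+\nu(\xi),\qquad\text{and}\qquad [\xi]=\hat\xi\ \text{ if }\ord(\hat\xi)>0.
\end{align}

Let $V:=K/\Q$, with basis $z,\ldots,z^s$, and let $V_0$ be the image of $R[z]$ in $V$. We use the same letter for an element of $K$ and its class in $V$. A {\it lattice} is the $R$-span $\Lambda$ of a basis of $V$. Writing $M$ for the coefficient matrix of that basis, we put
\begin{align*}
\nu(\Lambda):=\min_{\xi\in\Lambda}\nu(\xi),\qquad
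\iota(\Lambda):=\ord(\det M)-s\,\nu(\Lambda).
\end{align*}
Then $p^{-\nu(\Lambda)}\Lambda$ is a sublattice of $V_0$ of index $p^{\iota(\Lambda)}$. The same definitions apply to $\Z_p$-lattices in $V\otimes\Q_p$. The number $\iota$ is invariant under scalars and under automorphisms of $V_0\otimes\Z_p$.

By the theory of the Hermite normal form (cf.\ \cite[Lemma 4.1]{STY}), a lattice $\Lambda$ has a unique basis represented by $P_1,\ldots,P_s\in K$ such that, for certain integers $e_1,\ldots,e_s$,
\begin{align*}
&\deg P_d=d,\qquad c_d(P_d)=p^{e_d},\qquad P_d=[P_d],\\
&\langle c_j(P_d):e_j-1\rangle_p=0\quad(1\le j<d).
\end{align*}
We call it the {\it reduced basis} of $\Lambda$, and we call the $e_d$ its {\it exponents}.

A {\it weight} is a sequence of integers $w_1\ge\cdots\ge w_s=0$. We put
\begin{align*}
\nu_w(\xi):=\min_{1\le j\le s}(\ord c_j(\xi)+w_j),
\end{align*}
and say that $\xi$ of degree $d\ge1$ is {\it $w$-monic} if the minimum is attained at $j=d$.

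\begin{lem}\label{lmonic}
If $\Lambda$ has a basis of $w$-monic elements $Q_1,\ldots,Q_s$ with $\deg Q_d=d$, then its reduced basis consists of $w$-monic elements.
\end{lem}

\begin{proof}
Suppose that $P_1,\ldots,P_{d-1}$ are $w$-monic. The class of $P_d$ is obtained from a unit multiple of $Q_d$ by the replacements
\begin{align*}
\xi\mapsto\xi-p^{-e_j}\langle c_j(\xi):e_j-1\rangle_pP_j\qquad(j=d-1,\ldots,1).
\end{align*}
The value of $\nu_w$ on the subtracted term is
$\ord\langle c_j(\xi):e_j-1\rangle_p+w_j\ge\ord c_j(\xi)+w_j\ge\nu_w(\xi)$.
Hence $\nu_w$ does not decrease, while the leading coefficient is unchanged. So $P_d$ is $w$-monic.
\end{proof}

Put $\mathcal K:=\Q_p[x]/(f)$. We embed $K$ in $\mathcal K$ by $\xi\mapsto\xi(x)$, so that $V\otimes\Q_p=\mathcal K/\Q_p$.

\begin{lem}\label{lJ}
For $r\in pR$, the formula $J_r(Q):=(Q(x)-Q(z))/(x-r)$ defines a linear automorphism of $\mathcal K/\Q_p$ which maps $V_0\otimes\Z_p$ onto itself.
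\end{lem}

\begin{proof}
The map $Q\mapsto Q(x)-Q(z)$ identifies $V_0\otimes\Z_p$ with the ideal generated by $x-z$ in $\Z_p[x]/(f)$. As a $\Z_p[x]$-module this ideal is isomorphic to $\Z_p[x]/(g)$. By (\ref{eg}), multiplication by $x-r$ is an automorphism of it, and $J_r$ is the inverse.
\end{proof}

\section{$c$-map $\Phi_3^{[z]}$}
We recall the algorithm of \cite[\S4.4]{STY} in terms of lattices. For a nondegenerate $\oa$, let $\mathcal L(\oa)$ be the lattice with basis
\begin{align}\label{ebasis}
\frac{p^{\max\{\ord(\alpha_s)-\ord(\alpha_i),0\}}\alpha_i}{\alpha_s}\quad(1\le i<s),\qquad
\frac{p^{\ord(\alpha_s)}}{\alpha_s}.
\end{align}
One step of the algorithm forms these quotients, subtracts digits to bring them into $p\Z_p$, and puts their coefficients of $z^s,\ldots,z$ into Hermite normal form by a matrix in $GL(s,R)$. It then replaces each constant coefficient $c$ of the resulting vector by $\lfloor c\rfloor_p$ (cf.\ the proof of \cite[Theorem 6.2]{STY}). In other words, the step is
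\begin{align*}
\oa\mapsto(P_s,\ldots,P_1),
\end{align*}
where $P_1,\ldots,P_s$ is the reduced basis of $\mathcal L(\oa)$. Iteration gives the nondegenerate remainders $\oa^{(0)}=\oa,\oa^{(1)},\ldots$, and the expansion is {\it periodic} if two of them coincide. The convergents tend to $\oa$ by \cite[Theorem 3.7]{STY}. We put
\begin{align*}
\Lambda_n:=\mathcal L(\oa^{(n-1)})\qquad(n\ge1).
\end{align*}
Since $\Lambda_n$ and $\oa^{(n)}$ determine each other, it suffices to study the lattices.

For a lattice $\Lambda$ with reduced basis $P_1,\ldots,P_s$, we write
\begin{align*}
&e:=e_1,\qquad m:=\ord(P_1),\qquad \kappa_d:=\max\{m-\ord(P_d),0\},\\
&\Lambda^\flat:=\sum_{d=1}^sRp^{\kappa_d}P_d,\qquad
\Lambda':=R\,\frac{p^m}{P_1}+\sum_{d=2}^sR\,\frac{p^{\kappa_d}P_d}{P_1}.
\end{align*}
Thus $\Lambda_{n+1}=\Lambda_n'$. We have $\kappa_1=0$, and $\kappa_d\le m-1$ because $P_d\in p\Z_p$.

\begin{lem}\label{lstep}
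For every lattice $\Lambda$ the following hold.\\
{\rm(1)} $m-e=t(-e)$.\\
{\rm(2)} The last exponent of $\Lambda'$ is at most $0$, and $-\iota(\Lambda')\le\nu(\Lambda')\le0$.\\
{\rm(3)} $\iota(\Lambda')=\iota(\Lambda^\flat)$.
\end{lem}

\begin{proof}
We have $P_1=[p^ez]=p^e(z-r)$ with $r=-\lfloor-z:-e\rfloor_p\in p\Z$. Since $z-r=-\langle-z:-e\rangle_p$, we get (1).

Let $Q(x):=(f(x)-f(r))/(x-r)$, a monic polynomial of degree $s$ in $R[x]$. Then
\begin{align*}
\eta:=\frac{p^m}{P_1}=-\frac{p^{m-e}}{f(r)}\,Q(z),
\end{align*}
and $p^{m-e}/f(r)$ is a unit by (\ref{eg}). Hence the last exponent of $\Lambda'$ and $\nu(\Lambda')$ are at most $0$. As $\eta$ belongs to a basis of $\Lambda'$, we have $\eta/p\notin\Lambda'$, and so $p^{-1}V_0\not\subset\Lambda'$. On the other hand $p^{\nu(\Lambda')+\iota(\Lambda')}V_0\subset\Lambda'$. This proves (2).

For $\xi\in K$ we have, in $\mathcal K/\Q_p$,
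\begin{align*}
\frac{\xi(x)}{P_1(x)}=p^{-e}J_r(\xi(x))+\frac{\xi(z)}{p^m}\,\eta(x).
\end{align*}
For $\xi=P_1$ the left side is $0$, so $\eta(x)$ is a unit multiple of $p^{-e}J_r(P_1(x))$. For $\xi=p^{\kappa_d}P_d$ the scalar $\xi(z)/p^m$ lies in $\Z_p$. Therefore
\begin{align*}
\Lambda'\otimes\Z_p=p^{-e}J_r(\Lambda^\flat\otimes\Z_p),
\end{align*}
and (3) follows from Lemma \ref{lJ}.
\end{proof}

\section{Cubic Cases}
In this section $s=2$.

\subsection{Conjecture 1}
Here $\iota(\Lambda)$ is the distance from $V_0$ to $\Lambda$ in the Bruhat--Tits tree. It can increase along an expansion, but it cannot reach the position of the next nonzero digit of $-z$.

\begin{lem}\label{lbarrier}
For $n\ge2$ we have $\iota(\Lambda_{n+1})<t(\iota(\Lambda_n))$.
\end{lem}

\begin{proof}
Put $\Lambda:=\Lambda_n$. Lemma \ref{lstep}(2), applied to $\Lambda_{n-1}$, gives $e_2\le0$ and $-e\le-\nu(\Lambda)\le\iota(\Lambda)$. By Lemma \ref{lstep}(3),
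\begin{align*}
\iota(\Lambda')=\iota(\Lambda^\flat)=e+e_2+\kappa_2-2\min\{e,\ \kappa_2+\nu(P_2)\}.
\end{align*}
If the minimum is $e$, Lemma \ref{lstep}(1) yields
\begin{align*}
\iota(\Lambda')=e_2+\kappa_2-e\le m-1-e=t(-e)-1<t(\iota(\Lambda)).
\end{align*}
Otherwise
\begin{align*}
\iota(\Lambda')=e+e_2-\kappa_2-2\nu(P_2)\le e+e_2-2\nu(\Lambda)=\iota(\Lambda)<t(\iota(\Lambda)).
\end{align*}
\end{proof}

\begin{thm}\label{tcubic}
Let $K=\Q(z)\subset\Q_p$ be a cubic field, where $z$ satisfies Condition {\bf H}. Then every nondegenerate $\oa\in K^2$ has a periodic $\Phi_3^{[z]}$ continued fraction expansion. With $N:=t(\iota(\Lambda_2))$, the sum of the lengths of the preperiod and the period is at most $2+3Np^{N-1}$.
\end{thm}

\begin{proof}
We have $\iota(\Lambda_2)<N$. If $n\ge2$ and $\iota(\Lambda_n)<N$, then $\iota(\Lambda_{n+1})<t(\iota(\Lambda_n))\le N$ by Lemma \ref{lbarrier} and (\ref{et}). Together with Lemma \ref{lstep}(2), this gives
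\begin{align*}
\iota(\Lambda_n)<N,\qquad -N<\nu(\Lambda_n)\le0\qquad(n\ge2).
\end{align*}
For $j\ge1$, there are $p^j+p^{j-1}$ sublattices of $V_0$ of index $p^j$ which are not contained in $pV_0$. So the $\Lambda_n$ with $n\ge2$ take at most
\begin{align*}
N\Big(1+\sum_{j=1}^{N-1}(p^j+p^{j-1})\Big)\le3Np^{N-1}
\end{align*}
values.
\end{proof}

\noindent
{\bf Remark}. We have $N\le3\iota(\Lambda_2)+C$, where $C$ depends only on $p$ and $z$. Indeed, for $b\ge0$ the integer $r=-\lfloor-z:b\rfloor_p$ satisfies $|r|<p^{b+1}$, and $f(r)$ is a nonzero rational number of bounded denominator with $\ord f(r)=t(b)$.

\medskip\noindent
{\bf Example}. Let $p=2$, and let $z\in2\Z_2$ be the root of $x^3+2x^2+x+18$. From $16/(z+2)=-z^2-1$ and $18/z=-z^2-2z-1$ we find the cycle
\begin{align*}
(z^2,\ z/2+1)\mapsto(z^2,\ 4z)\mapsto(z^2,\ z/2+1).
\end{align*}
Here $\iota$ alternates between $1$ and $2$, and $N=4$.

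\subsection{Conjecture 2}
Fix $\epsilon\in\{-1,1\}$. The transformation $H_1$ of \cite[\S4.2]{STY} sends a nondegenerate pair $(\alpha,\beta)$ to
\begin{align*}
(\tilde\alpha,\tilde\beta):=\left(\Big[\frac{\epsilon p^A}{\alpha}\Big],\Big[\frac{\epsilon p^\kappa\beta}{\alpha}\Big]\right),\qquad
A:=\ord(\alpha),\quad\kappa:=\max\{A-\ord(\beta),0\}.
\end{align*}
We call this {\it division by $\alpha$}. Both quotients lie in $\Z_p$, so the brackets change them by elements of $R$. The transformation $H_2$, division by $\beta$, is defined by exchanging the roles of the coordinates.

Let $z_1,z_2\in\overline{\Q_p}$ be the roots of $g$. They are units. Let $\sigma_i$ be the embedding of $K$ with $\sigma_i(z)=z_i$, and let $\mathcal O$ be the integral closure of $R$ in $K$. An element $\xi\in K\cap\Z_p$ lies in $\mathcal O$ if and only if $|\sigma_i\xi|_p\le1$ for $i=1,2$. The {\it index} of $z$ is $[\mathcal O:R[z]]$, which is a power of $p$.

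\begin{lem}\label{lint}
Every nondegenerate pair can be taken by finitely many divisions to a pair in $(\mathcal O\cap p\Z_p)^2$ having a coordinate $\gamma$ with $|\sigma_1\gamma|_p=|\sigma_2\gamma|_p=1$. These properties persist under repeated division by the coordinate in that position.
\end{lem}

\begin{proof}
We divide repeatedly by the first coordinate, and begin as in \cite[Lemma 2.2]{STY}. After one step, $\alpha,\beta\in p\Z_p$. For $\sigma\in\{\sigma_1,\sigma_2\}$ we have
\begin{align}\label{econj}
|\sigma\tilde\alpha-\tilde\alpha|_p=\frac{|\sigma\alpha-\alpha|_p}{|\sigma\alpha|_p},\qquad
\sigma\tilde\beta-\tilde\beta=\epsilon p^\kappa\Big(\frac{\sigma\beta}{\sigma\alpha}-\frac{\beta}{\alpha}\Big).
\end{align}
If $|\sigma\alpha|_p\le|\alpha|_p$ held at every step, then $|\sigma\alpha-\alpha|_p$ would be positive, less than $1$, and multiplied by at least $p$ each time. This is impossible. Once $|\sigma\alpha|_p>|\alpha|_p$, we get $|\sigma\tilde\alpha|_p=1$, and this persists. So we may assume that $\sigma_1\alpha$ and $\sigma_2\alpha$ are always units. Then
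\begin{align*}
|\sigma\tilde\beta|_p\le\max\{1,\ p^{-\kappa}|\sigma\beta|_p\}.
\end{align*}
This proves the last assertion, and also the first one if $\beta$ ever enters $\mathcal O$.

Suppose that it does not. Then, say, $|\sigma_1\beta|_p>1$ at every step. From some step on we have $\kappa=0$, that is, $|\beta/\alpha|_p\le1$. If $|\sigma_2\beta|_p<|\beta/\alpha|_p$ held at all these steps, (\ref{econj}) would give
\begin{align*}
|\beta/\alpha|_p=|\sigma_2\tilde\beta-\tilde\beta|_p<|\tilde\beta/\tilde\alpha|_p
\end{align*}
each time, which is impossible for powers of $p$ bounded by $1$. Hence we reach a pair with $|\beta/\alpha|_p\le1$ and
\begin{align*}
|\sigma_i\beta|_p\ge|\beta/\alpha|_p>|\beta|_p\qquad(i=1,2).
\end{align*}
Now we divide by $\beta$. By the first formula of (\ref{econj}), both $\sigma_i$ send the new second coordinate to units. The new first coordinate lies in $\mathcal O$, because $|\beta/\alpha|_p\,|\sigma_i\alpha/\sigma_i\beta|_p\le1$.
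\end{proof}

The last part of the next proof extends the computation made for $(z,z^2)$ in \cite[Theorem 6.1]{STY}.

\begin{lem}\label{lcycle}
Suppose that $[\mathcal O:R[z]]<p^k$. Then from every nondegenerate pair there is an infinite sequence of divisions along which the pairs are eventually periodic.
\end{lem}

\begin{proof}
For $\xi\in\mathcal O$ we have $\nu(\xi)>-k$, so $[\xi]=\hat\xi$ by (\ref{ehat}). We start from a pair given by Lemma \ref{lint}, say with $\gamma=\alpha$, and divide repeatedly by $\alpha$. All the pairs obtained have constant coefficients $0$. Moreover
$|\sigma_1\tilde\alpha-\sigma_2\tilde\alpha|_p=p^{-A}|\sigma_1\alpha-\sigma_2\alpha|_p$.
Write $\alpha=az^2+a'z$ and $\zeta:=z_1+z_2=-a_1-z$. Then
\begin{align*}
a\zeta+a'=\frac{\sigma_1\alpha-\sigma_2\alpha}{z_1-z_2}\to0,
\end{align*}
while $az_1+a'=\sigma_1\alpha/z_1$ is a unit. The difference of these two numbers is $az_2$, so $a$ is eventually a unit. With $E_\lambda:=z(z-\lambda)$, we therefore have $\alpha=aE_\rho$, where the rational number $\rho$ tends to $\zeta$.

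Put $\lambda^*:=-a_1-\lambda$, $\delta_\lambda:=\ord(z-\lambda)$ and $\delta:=\ord(z-\zeta)$. As $z$ is irrational, $0\le\delta<\infty$. We fix a step so late that $\rho\rho^*\ne0$, and that both $\rho$ and its next value $\tau$ are congruent to $\zeta$ modulo $p^{\delta+1}$. Then
\begin{align*}
\delta_\rho=\delta_\tau=\delta,\qquad\delta_{\rho^*}=\ord(\rho-\zeta)>\delta.
\end{align*}
In particular $\rho^*\in pR$, so that $g(\rho^*)$ and $q:=a_2-\rho\rho^*$ are units. Also $g(\rho)\equiv g(\zeta)=z_1z_2\pmod p$ is a unit. For $\lambda\in\{\rho,\rho^*\}$ we thus have $\ord f(\lambda)=\delta_\lambda\ge\delta$, and
\begin{align*}
f(\lambda)=\lambda q+a_3,\qquad f(x)-f(\lambda)=(x-\lambda)\big(x(x-\lambda^*)+q\big).
\end{align*}
Using $1/E_\lambda=\lambda^{-1}(1/(z-\lambda)-1/z)$, we obtain the following identities in $V$:
\begin{align}\label{eE}
\frac1{z-\lambda}=-\frac{E_{\lambda^*}}{f(\lambda)},\qquad
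\frac1{E_\lambda}=\frac{q}{a_3f(\lambda)}\,E_{-a_1+a_3/q}.
\end{align}
Hence $\tau=-a_1+a_3/q$ and $\tau-\lambda=f(\lambda^*)/q$. It follows that, in $V$,
\begin{align}\label{eE2}
\frac{E_\tau}{E_\lambda}=\frac{\lambda-\tau}{z-\lambda}=\frac{f(\lambda^*)}{qf(\lambda)}\,E_{\lambda^*}.
\end{align}

At the chosen step $\beta/\alpha\in\Q+\Q\,(z-\rho)^{-1}$. So one more division by $\alpha$ gives a pair whose coordinates have the form
\begin{align}\label{eform}
uE_\lambda\ \text{ and }\ vE_\tau,\qquad \lambda\in\{\rho,\rho^*\},\quad u\in\Q^\times,\quad v\in R^\times.
\end{align}
From now on we always divide by the coordinate $uE_\lambda$. Here $A=\ord(u)+k+\delta_\lambda$ and $\kappa=\max\{A-k-\delta,0\}$. By (\ref{eE}) and (\ref{eE2}), the classes in $V$ of the two new coordinates are $v'E_\tau$ and $u'E_{\lambda^*}$ respectively, where
\begin{align*}
v'=\frac{\epsilon p^Aq}{u\,a_3f(\lambda)},\qquad
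u'=\frac{\epsilon p^\kappa vf(\lambda^*)}{u\,qf(\lambda)}.
\end{align*}
We find $\ord(v')=0$ and
\begin{align}\label{eu}
\ord(u')=k+\delta_{\lambda^*}-\min\{A,\ k+\delta\}\ge0.
\end{align}
By (\ref{ehat}), the new coordinates are exactly $v'E_\tau$ and $u'E_{\lambda^*}$. So the form (\ref{eform}) is preserved, with the positions exchanged and $\lambda$ replaced by $\lambda^*$.

By (\ref{eu}), from the second of these divisions on we have $A\ge k+\delta$, and hence $\ord(u')=\delta_{\lambda^*}-\delta$. From the third on, $A$ and $\kappa$ therefore depend only on $\lambda$, and $(u',v')=(B_\lambda v/u,\ B'_\lambda/u)$ with nonzero constants $B_\lambda,B'_\lambda$. Two divisions restore $\lambda$ and the positions, and act by a map $(u,v)\mapsto(C_1/v,\ C_2u/v)$. Iterating this map gives
\begin{align*}
(u,v)\mapsto\Big(\frac{C_1}{v},\frac{C_2u}{v}\Big)\mapsto\Big(\frac{C_1v}{C_2u},\frac{C_1}{u}\Big)\mapsto(u,v).
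\end{align*}
Thus the pair returns after six divisions.
\end{proof}

\begin{thm}\label{tsecond}
Let $K=\Q(z)\subset\Q_p$ be a cubic field, where $z$ satisfies Condition {\bf H} and $[\mathcal O:R[z]]<p^{\ord(z)}$. Let $\epsilon\in\{-1,1\}$. Then there is a map $\phi:K^2\to\{1,2\}$ such that every nondegenerate $\oa$ has a periodic expansion by the algorithm which applies $H_{\phi(\oa)}$ to $\oa$.
\end{thm}

\begin{proof}
Consider the directed graph whose vertices are the nondegenerate pairs and whose edges are the divisions. Choose a maximal family of pairwise disjoint simple cycles, and let $\mathcal C$ be its union. Every simple cycle meets $\mathcal C$, so by Lemma \ref{lcycle} there is a path from every vertex to $\mathcal C$. On $\mathcal C$, let $\phi$ follow the chosen cycles. At any other vertex, let $\phi$ select the first edge of a shortest path to $\mathcal C$. Then every orbit enters one of the chosen cycles. On the remaining pairs $\phi$ is arbitrary.
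\end{proof}

The hypothesis on the index holds if $p^2$ does not divide the discriminant of $f$. For odd $p$, this covers all the cubic polynomials $x^3+ax+bp$ tested in \cite[\S7]{STY}.

\section{Multidimensional Cases}
Now $s\ge1$ is arbitrary. For a nondegenerate $\oa$ we define
\begin{align*}
h(\oa):=\max\{\iota(\mathcal L(\oa)),\ -\nu(\mathcal L(\oa))\}\ge0.
\end{align*}
It is read off from the coefficient matrix of (\ref{ebasis}). We also put
\begin{align*}
T_d:=z^d+a_1z^{d-1}+\cdots+a_{d-1}z\qquad(1\le d\le s).
\end{align*}
In $V$, the element $p^k/z$ is a unit multiple of $T_s$. For a weight $w$ and a lattice $\Lambda$ with exponents $e_d$, we put
\begin{align*}
w':=(w_2,\ldots,w_s,0),\qquad L(\Lambda,w):=\max_{1\le d\le s}(e_d+w_d).
\end{align*}

\begin{lem}\label{lweight}
Suppose that $\nu(\Lambda)>-k$ and that the reduced basis of $\Lambda$ is $w$-monic. Then $c_0(P_d)=0$ for all $d$, and the reduced basis of $\Lambda'$ is $w'$-monic with exponents
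\begin{align}\label{eexp}
(e_2+\kappa_2-e,\ \ldots,\ e_s+\kappa_s-e,\ 0).
\end{align}
Moreover,
\begin{align*}
0\le L(\Lambda',w')\le L(\Lambda,w)-e,\qquad \nu(\Lambda')\ge\nu(\Lambda)-e.
\end{align*}
\end{lem}

\begin{proof}
By (\ref{ehat}), $P_d=\hat P_d$ and $\ord(P_d)\ge k+\nu(P_d)$. In particular $P_1=p^ez$ and $m=e+k$. So $\Lambda'$ has the basis
\begin{align}\label{enew}
p^{\kappa_2-e}P_2/z,\ \ldots,\ p^{\kappa_s-e}P_s/z,\ T_s,
\end{align}
of degrees $1,\ldots,s$. The first $s-1$ elements are $w'$-monic because $c_j(P_d/z)=c_{j+1}(P_d)$. The last one is $w'$-monic because $a_j\in R$. Lemma \ref{lmonic} now gives the assertion on the reduced basis. The bound for $\nu(\Lambda')$ follows from (\ref{enew}), since $\nu(T_s)=0\ge\nu(\Lambda)-e$.

If $\kappa_d>0$, then
\begin{align*}
\kappa_d=e+k-\ord(P_d)\le e-\nu(P_d)\le e+w_1-\nu_w(P_d)=e+w_1-(e_d+w_d).
\end{align*}
Thus $e_d+w_d+\kappa_d\le L(\Lambda,w)$, and this is also true if $\kappa_d=0$. Together with (\ref{eexp}) and $e\le L(\Lambda,w)$, this gives the bounds for $L(\Lambda',w')$.
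\end{proof}

\begin{thm}\label{tall}
Let $K=\Q(z)\subset\Q_p$ have degree $s+1\ge2$, where $z$ satisfies Condition {\bf H}, and let $\oa\in K^s$ be nondegenerate. For every $r\in R$ with $\ord(z-r)>h(\oa)$, the element $z-r$ satisfies Condition {\bf H}, and $\oa$ has a periodic $\Phi_3^{[z-r]}$ continued fraction expansion whose period divides $s$. In particular, the $\Phi_3^{[z]}$ expansion is periodic if $h(\oa)<\ord(z)$.
\end{thm}

\begin{proof}
Since $r\in pR$, we have $f(x+r)\equiv f(x)\pmod p$, so $z-r$ satisfies Condition {\bf H}. The lattice $\mathcal L(\oa)$ does not depend on $z$, and $\nu,\iota$ depend only on the ring $R[z]=R[z-r]$. Hence we may replace $z$ by $z-r$, and assume that $r=0$ and $h(\oa)<k$.

For the lattice $\Lambda_1$, define the weight
\begin{align*}
w_j:=\sum_{i>j}(e_i-\nu(\Lambda_1)).
\end{align*}
For $1\le j<d$ we have $\ord c_j(P_d)+w_j\ge\nu(\Lambda_1)+w_j\ge e_d+w_d$. So the reduced basis of $\Lambda_1$ is $w$-monic, and
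\begin{align*}
L(\Lambda_1,w)-\nu(\Lambda_1)=\sum_{i=1}^s(e_i-\nu(\Lambda_1))=\iota(\Lambda_1)<k.
\end{align*}
Put $w^{(1)}:=w$, $w^{(n+1)}:=(w^{(n)})'$ and $L_n:=L(\Lambda_n,w^{(n)})$. We claim that, for every $n\ge1$, the reduced basis of $\Lambda_n$ is $w^{(n)}$-monic and
\begin{align*}
L_n-\nu(\Lambda_n)<k,\qquad\nu(\Lambda_n)>-k.
\end{align*}
This holds for $n=1$. If it holds for $n$, then Lemma \ref{lweight} gives the first two assertions for $n+1$, and the third follows from $L_{n+1}\ge0$.

For $n\ge s$ we have $w^{(n)}=0$. Consider the nonnegative integer $\sum_d(L_n-e_d)$, formed with the exponents of $\Lambda_n$. By (\ref{eexp}) and $L_{n+1}\le L_n-e$, it decreases by at least $\sum_d\kappa_d$ at each such step. Hence all the $\kappa_d$ vanish for large $n$.

Let $S$ be the linear map of $V$ with $S(z)=0$ and $S(z^j)=z^{j-1}$ for $2\le j\le s$. For large $n$, (\ref{enew}) now reads
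\begin{align*}
\Lambda_{n+1}=p^{-e}S(\Lambda_n)+RT_s,
\end{align*}
where $e$ is the first exponent of $\Lambda_n$. We have $S^s=0$ and $S(T_d)=T_{d-1}$ for $d\ge2$. After $s$ further steps, therefore, $\Lambda_n=\sum_dRp^{e_d}T_d$ with $e_s=0$. From then on the lattices are determined by their exponents, which change by
\begin{align*}
(e_1,\ldots,e_s)\mapsto(e_2,\ldots,e_s,e_1)-(e_1,\ldots,e_1).
\end{align*}
Applying this $s$ times adds the same constant to all the entries. The constant is $0$, because the last entry is always $0$. Thus $\Lambda_{n+s}=\Lambda_n$.
\end{proof}

The vectors of \cite[Theorem 6.2]{STY} satisfy $\mathcal L(\oa)=V_0$, so that $h(\oa)=0$. For $s=1$, Lemma \ref{lstep}(2) gives $h(\oa^{(1)})=0$. Hence Theorem \ref{tall} contains both periodicity theorems for $\Phi_3^{[z]}$ in \cite{STY}.

We order the vectors in $(\Z+\Z z+\cdots+\Z z^s)^s$ by the largest absolute value of their coefficients.

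\begin{cor}
For every $r\in pR$, the nondegenerate vectors in this set with a periodic $\Phi_3^{[z-r]}$ expansion have positive lower density. This lower density tends to $1$ as $r\to z$ in $\Q_p$.
\end{cor}

\begin{proof}
Let $U$ be the set of $\oa\in(\Z_p[x]/(f))^s$ such that $\alpha_s$ is invertible in $\mathcal K$ and $1,\alpha_1,\ldots,\alpha_s$ is a basis of $\mathcal K$. It is the complement of a hypersurface, so it is open and has Haar measure $1$. If orders are evaluated at $x=z$, formula (\ref{ebasis}) extends $h$ to a locally constant function on $U$. The open sets $U_j:=\{h<j\}$ increase to $U$, and $(x^s,\ldots,x)\in U_1$. The integer points of an open set have lower density at least its measure. Now apply Theorem \ref{tall} to the integer points of $U_{\ord(z-r)}$.
\end{proof}

\section{Conjecture}
Conjecture 1 remains open for a fixed $z$ with $s\ge3$, and Conjecture 2 remains open when $p^{\ord(z)}$ divides the index of $z$. The following example shows that Lemma \ref{lbarrier} fails in degree four.

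\medskip\noindent
{\bf Example}. Let $F:=(x+p)(x^2+1)+p^4$, and let $z_\infty$ be its root in $p\Z_p$. This root is irrational, and $\ord(z_\infty+p)=4$. Put $f_\infty:=(x+1)F$. We run the algorithm in the algebra $\Q[x]/(f_\infty)$, evaluating orders at $z_\infty$. In this algebra $xF=-F$, and hence
\begin{align*}
\frac{p^4}{x+p}=\frac{F}{p-1}-x^2-1,\qquad\frac{p+p^4}{x}=-F-x^2-px-1.
\end{align*}
For $D\ge5$ these identities give
\begin{align*}
\Big(\frac F{p^{D}},\ x^2,\ \frac xp+1\Big)\mapsto\Big(\frac F{p^{D-1}},\ x^2,\ p^2x\Big)\mapsto\Big(\frac F{p^{D+1}},\ x^2,\ \frac xp+1\Big),
\end{align*}
with $m=3$, $\kappa_2=1$ and $\kappa_3=0$ in both steps.

The coefficients produced by each step are locally constant functions of the defining polynomial. There are monic irreducible $f\in\Z[x]$ of degree four arbitrarily close to $f_\infty$ in the $p$-adic topology, for instance Eisenstein polynomials at another prime. So for every $n$ there is a quartic $z$ satisfying Condition {\bf H} for which $\oa=(F(z)/p^5,\ z^2,\ z/p+1)$ has
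\begin{align*}
\iota(\Lambda_{2j})=2j+9\qquad(1\le j\le n),
\end{align*}
while $t(\iota(\Lambda_2))=t(11)$ has the same value as for $z_\infty$, independently of $n$.

\medskip
This is not a counterexample to Conjecture 1, since $z$ depends on $n$. The growth relies on the inequality $\ord(P_3)\ge3$, that is, on the vanishing of certain digits of algebraic numbers. We do not know how to exclude an infinite sequence of such coincidences for a single $z$.

\end{document}
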